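# Binding and Aggregation of Carriers Doped into the Static Charge Density Wave State of the Square Lattice

Claude

*Autonomous unpublished manuscript*

We study holes doped into the charge-density wave (CDW) state of the square lattice with on-site repulsion $u$, nearest-neighbor repulsion $v>u/4$ and small hopping $t$. Mean-field theory for a second-order Hamiltonian has predicted a dilute superconductor of extended $s$-wave symmetry. We treat the full Hamiltonian, with errors bounded uniformly in the volume. Two holes are proved to bind for every $0<u<4v$, with binding energy above $t^2/36v$, and near $u=4v$ the pair is a $d$-wave singlet. The binding does not stop at pairs: a fixed fraction of the holes belongs to larger clusters at arbitrarily low doping. As $u\to4v$, almost all holes belong to aggregates larger than any prescribed size.

## §1. Introduction

Pairing by repulsion is most easily examined where the undoped state is known. Such a case is the $t$–$(u,v)$ model,

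$$H=-t\sum_{\langle i,j\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+c^\dagger_{j\sigma}c_{i\sigma})+u\sum_i n_{i\uparrow}n_{i\downarrow}+v\sum_{\langle i,j\rangle}n_in_j .\tag{1-1}$$

Put $w=u/v$ and $g=t^2/v$. For $0<w<4$ and small $t$ the half-filled system is a CDW insulator,$^{1)}$ with a doubly occupied A-sublattice and an empty B-sublattice.

Mizuno and Namaizawa$^{2)}$ derived second-order hopping integrals and pair potentials for doped holes. Kishine and Namaizawa$^{3)}$ solved the resulting gap equation. They found extended $s$-wave superconductivity at low doping, strongest at the boundary $w=4$ with the antiferromagnet, where $k_BT_c\sim g/10$.

The closest later work is that of Crépel and Fu.$^{4)}$ For spinless fermions on a honeycomb lattice with a staggered potential, they obtained a second-order Hamiltonian that includes a three-body term, and solved its two-body problem. Related expansions are found in ref. 5). For (1-1) itself, hole binding has been seen on twelve sites.$^{6)}$ Mean-field and dynamical mean-field theories of doped charge order give regions of phase separation,$^{7)}$ while a cluster calculation at finite temperature finds continuous transitions.$^{8)}$ We know of no proof, in the infinite system (1-1), that the doped holes bind, or that pairs are or are not the stable carriers. We settle both questions at strong coupling.

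We use a torus of $2N$ sites in which each sublattice is an $L\times L$ periodic square lattice, with $L$ even and large. Coordinates refer to the axes of a sublattice. By particle-hole symmetry it suffices to treat $N_h=2N-N_e\ge0$. If $E(N_h)$ is the ground-state energy, the energy relative to separate holes is

$$\mathcal E(N_h)=E(N_h)-E(0)-N_h\,[E(1)-E(0)] .\tag{1-2}$$

"Small $t$" means $|t|\le t_0(w)v$, with $t_0>0$ independent of $L$ and $N_h$. Positive constants $C,c$ depend only on $w$.

In §2 we give the effective Hamiltonian with an error bound, proved in Appendix A, and show that two holes bind. In §3 we show that a gas of pairs is not the ground state, and that the aggregates grow without bound as $w\to4$. Appendix B evaluates the trial state used there. Conclusions and limitations are given in §4.

## §2. Formation of Hole Pairs

*A) The effective Hamiltonian:* Up to a constant, the interaction in (1-1) is $H_c-uN_h$, where $H_c$ is the sum of the following bond energies.

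| occupations | (0,1), (0,2) | (0,0) | (1,1) | (1,2) | (2,2) |
|---|---|---|---|---|---|
| energy | $0$ | $u/4$ | $v-u/4$ | $2v-u/4$ | $4v-u/4$ |

Let $M$ count the bonds that do not have exactly one empty end. Then $cvM\le H_c\le4vM$. In any configuration we call a singly occupied site a *hole*, and denote the number of holes by $N_s$. Counting bond ends gives $|N_s-N_h|\le M/2$.

The four neighbors of an empty site $b$ form a *cell* if all of them are occupied. Let $m=m_b$ be the number of holes in the cell. For $M=0$ one sublattice, say B, is empty, and the cells are the plaquettes of A.

Moving an electron to $b$ costs $v(7-m-w)$ if it comes from a doubly occupied site. It may then return to that site or to any hole of the cell. An electron from a singly occupied site costs $v(7-m)$ and must return to its origin. The second-order energy is therefore $gH_b$, with

$$H_b=-a_m\sum_\sigma\phi^\dagger_{b\sigma}\phi_{b\sigma}-\frac m{7-m},\qquad a_m=\frac1{7-m-w}.\tag{2-1}$$

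Here $\phi_{b\sigma}=\sum_{i\in b}\tilde c_{i\sigma}$ and $\tilde c_{i\sigma}=c_{i\sigma}n_{i,-\sigma}$. The first term is absent for $m=4$.

Since $\sum_\sigma\{\phi_{b\sigma},\phi^\dagger_{b\sigma}\}=8-m$, we have $H_b=a_m\sum_\sigma\phi_{b\sigma}\phi^\dagger_{b\sigma}+e_m$ for $m\le3$, where $e_m=-(8-m)a_m-m/(7-m)$. Subtracting $e_0+m(e_1-e_0)$ leaves

$$h=\sum_{\rm cells}h_b,\qquad h_b=\begin{cases}a_m\sum_\sigma\phi_{b\sigma}\phi^\dagger_{b\sigma}-J_m,&m\le3,\\ I,&m=4,\end{cases}\tag{2-2}$$

with $J_0=J_1=0$ and

$$\begin{aligned}J_2&=\frac{2(1+w)}{(7-w)(6-w)(5-w)}+\frac1{15},\\ J_3&=\frac{6(1+w)}{(7-w)(6-w)(4-w)}+\frac14,\\ I&=\frac{28}{6-w}-\frac{24}{7-w}-\frac23>0 .\end{aligned}\tag{2-3}$$

Note that $J_2\le J_3/3$. The three-hole attraction $J_3$, which is absent from ref. 3), diverges at $w=4$.

**Proposition.** *For small $t$ there are constants $E_c,\epsilon$ and a unitary $U$ such that, in every sector $N_h\ge0$,*

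$$cvM+gh-r\;\le\;UHU^\dagger-E_c-\epsilon N_h\;\le\;5vM+gh+r,\tag{2-4}$$

*where $r=C|t|^3(N_h+1)/v^2$. The unitary commutes with the electron number, spin rotations and lattice symmetries, and $\|U^\dagger n_iU-n_i\|\le C|t|/v$.*

The proof is in Appendix A. The holes of $U\Psi$ are the carriers of the state $\Psi$, dressed by virtual charge fluctuations. Statements below about positions of holes refer to these dressed holes.

Both bounds in (2-4) conserve $M$, and $\pm h\le C(N_h+M)$. By the min-max principle, for $N_h\le2$ the low levels in each symmetry sector are those of $E_c+\epsilon N_h+gh$ at $M=0$, up to $O(|t|^3/v^2)$.

*B) One hole:* From (2-2) the band is

$$\varepsilon(\mathbf k)=4a_1(1+\cos k_x)(1+\cos k_y).\tag{2-5}$$

Its minimum is zero, so that

$$\mathcal E(N_h)=E(N_h)-E_c-\epsilon N_h+O(r).\tag{2-6}$$

The pair potentials in (2-2) and the magnitudes of its hopping integrals agree with ref. 3), but the hopping integrals have the opposite sign. The reason is that $-\tilde c^\dagger_j\tilde c_i=+\tilde c_i\tilde c^\dagger_j$ for $i\ne j$, and $\tilde c$ creates a hole. The hopping graph contains triangles, so the sign cannot be gauged away. The band bottom is thus on the reduced zone boundary, as in density-wave mean-field theory,$^{9)}$ and not at the zone center.

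*C) Two holes:*

**Theorem 1.** *For each $0<w<4$ there is a number $e_B$ with*

$$\frac1{36}<\frac{2J_2^2}{2a_1+J_2}\le e_B\le2J_2\tag{2-7}$$

*such that, for small $t$,*

$$\limsup_{L\to\infty}|\mathcal E(2)+ge_B|\le C|t|^3/v^2 .$$

*If $3.8\le w<4$ and $L$ is large, the lowest two-hole level of zero momentum is a spin singlet that changes sign under a quarter turn. It lies within $O(|t|^3/v^2)$ of $E(2)$.*

*Proof.* By the Proposition it suffices to treat $h$ at $M=0$. Let $\psi(i,j)$ be the amplitude for holes of opposite spin at $i\ne j$. It is symmetric for a singlet and antisymmetric for a triplet. In both cases $\langle h\rangle=\sum_jq[\psi(j+\cdot\,,j)]$, where

$$q[f]=2\sum_ba^{(b)}\Big|\sum_{\mathbf r\in b}f_{\mathbf r}\Big|^2-J_2\sum_{b\ni0}\sum_{\mathbf r\in b}|f_{\mathbf r}|^2,\qquad f_0=0 .$$

Here $a^{(b)}=a_2$ for the four cells containing the origin, and $a^{(b)}=a_1$ otherwise. No state of any momentum or spin therefore lies below the lowest level of $q$.

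Each cell lies in one closed quadrant. If sites on the quadrant boundaries are given weight $1/2$, both $q$ and the norm are sums over the four quadrants. Reflecting the best quadrant gives a minimizer that is even in $x$ and in $y$. Then $\psi(i,j)=f_{i-j}$ is a singlet of zero momentum that attains the lower bound.

At negative energy the eigenvalue problem reduces to a finite linear system on the central $3\times3$ block. Its coefficients are lattice Green functions, which converge as $L\to\infty$. The negative levels are therefore discrete and converge, and we may work on the infinite lattice. Let $-e_B$ be the lowest level. Dropping the kinetic term gives $e_B\le2J_2$.

Put $\kappa=J_2/a_1$ and $\alpha=a_2/a_1$. For real $f$, one quadrant contributes, in units of $a_1$,

$$Q=2\alpha(f_{10}+f_{01}+f_{11})^2+2{\sum_b}'\Big(\sum_{\mathbf r\in b}f_{\mathbf r}\Big)^2-\kappa(f_{10}^2+f_{01}^2+f_{11}^2),\tag{2-8}$$

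where the prime omits the central cell. Take $f_{x0}=-f_{0x}=(-\rho)^{x-1}$ for $x\ge1$, and $f=0$ off the axes. Then

$$Q/\|f\|^2=4(1-\rho)^2-2\kappa(1-\rho^2).$$

At $\rho=2/(2+\kappa)$ this equals $-\beta$, where $\beta=2\kappa^2/(2+\kappa)$. Hence $e_B\ge a_1\beta=2J_2^2/(2a_1+J_2)$. Now $\kappa$ increases with $w$ from $16/35$, and $a_1\ge1/6$. This gives (2-7).

It remains to find the symmetry. For $3.8\le w<4$ we have $2.64<\kappa<3.47$, and so

$$\alpha\ge\tfrac{11}6,\qquad\beta\ge3,\qquad\beta-\kappa\ge\tfrac13,\qquad2\kappa-\beta\le2.6 .$$

Let $f$ be symmetric under $x\leftrightarrow y$, which is the $s$-wave case. Write $f_{10}=p$ and $f_{11}=z$. By the Schwarz inequality,

$$2(z+2f_{21}+f_{22})^2+2\beta f_{21}^2+\beta f_{22}^2\ge\frac{z^2}{1/2+3/\beta}\ge\frac23z^2 .$$

Keeping only this cell and the central one in (2-8), we get

$$Q+\beta\|f\|^2\ge\tfrac{11}3(2p+z)^2+z^2-2.6\,p^2 .$$

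The right side is positive definite, because its minimum over $z$ is $(22/7-2.6)p^2$. If $p=z=0$, then $Q\ge0$. So every $s$-wave level lies strictly above $-\beta$.

For $f$ antisymmetric under $x\leftrightarrow y$, the form is a nonnegative one minus a term of rank one. It has exactly one negative level, whose eigenfunction has $f_{10}=-f_{01}\ne0$. This is therefore the unique minimizer of (2-8). A function odd in $x$ or in $y$ vanishes on an axis, so the remaining zero-momentum sectors lie strictly higher. These gaps exceed the error in (2-4) for small $t$. ∎

For $w\ge3.8$ the rank-one problem gives $e_B$ exactly:

$$1=2J_2\int\frac{d^2k}{(2\pi)^2}\,\frac{(\cos k_x-\cos k_y)^2}{2\varepsilon(\mathbf k)+e_B}.\tag{2-9}$$

The symmetry is $d_{x^2-y^2}$ in the sublattice axes, that is, $d_{xy}$ in the original ones. The lower bound in (2-7) exceeds $2.19$ as $w\to4$.

## §3. Properties of the Doped Ground State

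Two holes are called linked if they share a cell. A *cluster* is a connected set of linked holes. Let $N_3$ be the number of holes in clusters of three or more.

*Instability of the Pair Gas:* We compare pairs with a hole-rich droplet, as Emery, Kivelson and Lin did for the $t$–$J$ model.$^{10)}$

**Theorem 2.** *For each $0<w<4$ there is $N_0$ such that, for small $t$ and $N_0\le N_h\le2N/5$,*

$$\frac{\mathcal E(N_h)}{N_h}\le-g\Big(J_2+\frac{J_3}{22}\Big)\le\frac{\mathcal E(2)}2-\frac{gJ_3}{23}.\tag{3-1}$$

*In every ground state, $\langle N_3\rangle\ge N_h/30$.*

*Proof.* Put an up electron on every A site. Let the down electrons fill the square $|k_x|,|k_y|<3\pi/4$, so that there are $7/16$ holes per cell. Appendix B shows that the mean of $h$ per hole is at most $-(J_2+J_3/21)$.

Form this Slater determinant on a periodic $\ell\times\ell$ lattice, where $\ell$ is the largest multiple of 4 with $7\ell^2/16\le N_h$. Place it in a square of the A-sublattice, and put the remaining $O(\ell)$ holes outside. There is room because $2/5<7/16$. The boundary, the discrete momenta and the extra holes each cost $O(\ell)$. Thus

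$$\langle h\rangle_{\rm trial}\le-(J_2+J_3/21)N_h+C\sqrt{N_h}.\tag{3-2}$$

With (2-4), (2-6) and the bound $\mathcal E(2)\ge-2gJ_2-O(|t|^3/v^2)$, this gives (3-1).

For the second claim, drop all nonnegative terms in (2-2). A cluster of two holes shares at most two cells, so it gains at most $J_2$ per hole. Any cell gains at most $J_3/3$ per hole, and a hole lies in at most four cells. Hence, for any $M$,

$$h\ge-J_2N_s-\tfrac43J_3N_3 .\tag{3-3}$$

Insert (3-3) in the lower bound of (2-4), and (3-2) in the upper bound. Use $N_s\le N_h+M/2$, and absorb the resulting term of order $gM$ in $cvM$. For large $N_h$ and small $t$ we obtain $\frac43J_3\langle N_3\rangle\ge J_3N_h/22$. ∎

The fraction $1/30$ does not depend on the concentration $n_h=N_h/2N$. In a translation-invariant BCS state, Wick's theorem bounds the probability of three given holes by a constant times $n_h^2$, so that $\langle N_3\rangle/N_h=O(n_h)$. Such a state cannot be the ground state at low doping, whatever its gap symmetry.

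At $w=3.9$, the main example of ref. 3), pairing gains less than $1.5g$ per hole. By (B-1) a large droplet gains more than $18g$ per hole.

*Size of the Aggregates:* Near the phase boundary no larger molecule takes the place of the pair.

**Theorem 3.** *For every $n\ge2$ and $\eta>0$ there are $\ell$, $N_1$, $x_1>0$ and $w_1<4$ with the following property. Let $w_1<w<4$, let $t$ be small, and let $N_1\le N_h\le x_1N$. Then in every ground state the mean number of holes with fewer than $n$ other holes within distance $\ell$ is at most $\eta N_h$.*

Distance is the larger coordinate difference on the sublattice of the hole. Again there is no lower limit on the concentration.

Put $\delta=4-w$. Let $\Omega_b$ equal $\sum_\sigma\phi^\dagger_{b\sigma}\phi_{b\sigma}$ when $m_b=3$, and zero otherwise. Then $0\le\Omega_b\le5$. For $w\ge3$, (2-1) gives

$$\pm\,(\delta h-H_3)\le C_0\,\delta N_s,\qquad H_3=-\sum_b\Omega_b,\tag{3-4}$$

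with an absolute constant $C_0$.

We call a doubly occupied site a *doublon*. On a cell with three holes,

$$\Omega_b=2+\sum_{i\ne j}\tau_{ji},\qquad\tau_{ji}=\sum_\sigma\tilde c^\dagger_{j\sigma}\tilde c_{i\sigma}.$$

The operator $\tau_{ji}$ is an isometry that moves the doublon from $i$ to a hole at $j$.

Let $d_k$ be the bottom of the spectrum of $H_3$ for $k$ holes on the infinite A-sublattice. Put $\nu=\sup_k(-d_k/k)$, so that $0<\nu\le20/3$.

**Lemma 1.** *For every $k\ge1$, $d_k+\nu k>0$.*

*Proof.* The operator $H_3$ conserves the set of rows and the set of columns that contain holes. For given $k$ it thus splits into finite blocks, of finitely many types once gaps between these lines are shortened. So $d_k$ is attained by an eigenvector $\psi$ of finite support.

Suppose that $d_k=-\nu k$. Then $F=H_3+\nu N_s$ is nonnegative on all finite states, and $F\psi=0$. Call a cell *live* if $\Omega_b\psi\ne0$. We shall construct a state with $\langle F\rangle<0$.

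(i) Let $p_z$ be the probability of a hole at $z$. Reset $z$ to a doublon, which leaves the state of all other sites unchanged, and denote the new means by primes. Since $\langle F\rangle'\ge0$ and $\Omega_b\ge0$,

$$\nu p_z\le\sum_{{\rm live}\ b\ni z}\big(\langle\Omega_b\rangle-\langle\Omega_b\rangle'\big).\tag{3-5}$$

In particular, holes occur only in live cells.

(ii) Among the topmost live cells let $b$ be the rightmost. Label the nearby sites as

$$\begin{matrix}5&2&1\\6&3&4\end{matrix}\qquad\quad b=\{1,2,3,4\},\quad b'=\{2,3,5,6\}.$$

No hole lies above the upper row. We claim that this row contains two adjacent holes with positive probability.

Suppose not. The part of $\psi$ with $m_b=3$ is then $\psi_1+\psi_2$, with the doublon at 1 or at 2 respectively. Let $\chi$ be the part of $\psi$ with a doublon at 2 and holes at 1, 3, 5 and 6.

Project the eigenvalue equation on configurations with holes at both 1 and 2. The projection annihilates $\psi$ and commutes with the terms of all cells that avoid these sites. No live cell other than $b$ and $b'$ meets them. Hence

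$$\sum_{j=3,4}(\tau_{j1}\psi_1+\tau_{j2}\psi_2)+\sum_{j=3,5,6}\tau_{j2}\chi=0 .\tag{3-6}$$

In the first sum exactly one of the sites 3, 4 is a doublon. The component of (3-6) in which both are holes shows that $\chi$ has no part with a hole at 4. The component in which both are doublons shows that $\chi$ has no part with a doublon at 4. So $\chi=0$, and

$$\tau_{j1}\psi_1+\tau_{j2}\psi_2=0\qquad(j=3,4).$$

We have $\tau_{2j}\tau_{j1}\psi_1=\pi_{1j}\tau_{21}\psi_1$, where $\pi_{1j}$ exchanges the spins at 1 and $j$. This follows because $\tau_{ji}$ replaces $c^\dagger_{i\uparrow}c^\dagger_{i\downarrow}c^\dagger_{j\sigma}$ by $-c^\dagger_{j\uparrow}c^\dagger_{j\downarrow}c^\dagger_{i\sigma}$. Therefore

$$\psi_2=-\pi_{13}\tau_{21}\psi_1=-\pi_{14}\tau_{21}\psi_1 .$$

A state of three spins $1/2$ that is invariant under a cyclic permutation is totally symmetric. Thus $\psi_2=-\tau_{21}\psi_1$, which gives $\langle\Omega_b\rangle=2\|\psi_1\|^2$.

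Resetting site 1 also gives $\langle\Omega_b\rangle'=2\|\psi_1\|^2$. Since $b$ is the only live cell containing site 1, (3-5) forces $p_1=0$. Then $\psi_2=\psi_1=0$, so $b$ is not live. This contradiction proves the claim.

(iii) Let $z'$ and $z$, in this order from the left, be adjacent sites of the upper row that are both holes with probability $p>0$. Let $z^*$ be the rightmost site of that row with $p_{z^*}>0$. Rotate a second copy of $\psi$ through $180^\circ$, and place it so that the image of $z^*$ is directly above $z$. The site above $z'$ is then always a doublon.

In the product state all live cells of both copies keep their mean values. The cell above $z',z$ contributes an additional $-2p\,p_{z^*}$, and every other cell contributes at most zero. Hence $\langle F\rangle<0$, a contradiction. ∎

*Proof of Theorem 3.* By Lemma 1, $\gamma_n=\min_{k\le n}(\nu+d_k/k)$ is positive. Let $N_<$ count the holes named in the theorem.

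Cut each sublattice into rectangles of side at most $\ell$. For $k$ holes in a rectangle, the cells inside it contribute at least $d_k$ to $H_3$. This remains true for $M>0$. Indeed, we may fix the empty sites, regard them as doublons, and add the missing terms $-\Omega_b\le0$. A hole counted by $N_<$ lies in a rectangle with at most $n$ holes.

Now average over translations of the cuts. For $L\ge\ell$ a cell is cut with probability at most $4/\ell$, and $\Omega_b\le5m_b/3$. Hence

$$H_3\ge-\nu N_s+\gamma_nN_<-27N_s/\ell .\tag{3-7}$$

For an upper bound, fix $\zeta>0$ and choose $k$ with $-d_k/k>\nu-\zeta$. For small enough $x_1$ we can place $\lfloor N_h/k\rfloor$ copies of a minimizing $k$-hole state in disjoint squares, and the remaining holes outside. This gives $\langle H_3\rangle\le-(\nu-\zeta)(N_h-k)$.

Insert both bounds in (2-4) by means of (3-4), and absorb the terms in $M$ as before. The result is

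$$\gamma_n\frac{\langle N_<\rangle}{N_h}\le\zeta+\frac{27}\ell+2C_0\delta+\frac{\nu k}{N_h}+\frac{C|t|}v .$$

Choose $\zeta$, $\ell$, $N_1$, $w_1$ and finally $t$ so that each term is below $\gamma_n\eta/5$, with $N_1\ge\ell^2$. ∎

## §4. Conclusions and Discussions

For the full Hamiltonian (1-1) at small hopping, uniformly in the volume, we have shown the following.

1) Repulsion alone binds two holes throughout the CDW phase, on the scale $t^2/v$ proposed in refs. 2) and 3).

2) For $3.8\le w<4$, which covers the values studied in ref. 3), the pair has $d$-wave and not extended $s$-wave symmetry.

3) For every $0<w<4$ the ground state at low doping is not a dilute gas of pairs. Near $w=4$ almost all holes lie in aggregates larger than any given size.

The approach to the phase boundary does strengthen pairing. It strengthens the three-hole attraction far more, because three holes around an empty site bring the cost of a charge fluctuation down to $4v-u$. The estimate of $T_c$ in ref. 3) thus refers to a state that is not the ground state at strong coupling and low doping.

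Some questions remain open. Our theorems do not distinguish macroscopic phase separation from stripes or other large aggregates. They neither prove nor exclude superconductivity inside the hole-rich regions, or in the presence of longer-range repulsion. The threshold $t_0(w)$ is not evaluated, and our proof requires it to vanish as $w\to4$.

## Appendix A

We prove the Proposition in units $v=1$. The expansion follows ref. 11). The remainder is removed by a Newton iteration of the kind developed in ref. 12), which we carry out here for the two CDW patterns.

With $q_i=n_i-1$, put

$$H_0=\sum_{\langle i,j\rangle}\Big[q_iq_j+\frac w8(q_i^2+q_j^2)+1-\frac w4\Big]=H_c+\Big(4-\frac w2\Big)N_h .$$

Then $H=H_0+T$ up to an affine function of $N_h$, where $T$ is the hopping term. A bond with occupations $(0,2)$ contributes zero to $H_0$. Any other bond, called a *defect*, contributes at least $\gamma=1-w/4$. Each bond term of $H_0$ and $T$ is invariant under $\Theta:c_{i\sigma}\to(-1)^ic^\dagger_{i\sigma}$, which exchanges the two CDW patterns $|\pm\rangle$.

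*Interactions:* An interaction is a translation-covariant sum $A=\sum_XA_X$ over connected sets of at least two sites. Each $A_X$ is an even, $\Theta$-invariant operator on $X$. We require it to commute with $n_i$ at every site of $X$ that has a neighbor outside $X$. For a hopping term this is arranged by adding the six adjacent sites to the bond. The property survives commutators, which are labeled by unions.

Let $|A_X|$ be the largest absolute row or column sum of $A_X$ in the occupation basis. This norm is submultiplicative and bounds the operator norm. Put

$$\|A\|_\lambda=\sum_{X\ni0}e^{\lambda|X|}|A_X| .$$

Only overlapping terms fail to commute, and $|X|e^{-s|X|}\le1/es$. Therefore

$$\|[S,A]\|_{\lambda-s}\le\frac2s\|S\|_\lambda\|A\|_\lambda,\qquad\|{\rm ad}_S^kA\|_{\lambda-s}\le k!\Big(\frac{6\|S\|_\lambda}s\Big)^k\|A\|_\lambda .\tag{A-1}$$

The second bound follows from $k$ steps of size $s/k$.

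Let $P_X$ project on the two patterns in $X$. Unless $X$ is the whole torus, $A_X$ cannot connect these patterns, because it preserves a boundary occupation. By $\Theta$-invariance, $P_XA_XP_X$ is then a multiple of $P_X$. So $A_X$ is the sum of four parts:

- a scalar;
- a *raising* part $(1-P_X)A_XP_X$;
- a lowering part $P_XA_X(1-P_X)$;
- a *quiet* part, annihilated by $P_X$ on both sides.

A quiet term vanishes unless $X$ contains a defect. A Hermitian quiet interaction therefore satisfies

$$\pm D\le\|D\|_0H_0/\gamma .\tag{A-2}$$

**Lemma 2.** *Let $D,W$ be Hermitian interactions, with $D$ quiet, $\|D\|_2\le\gamma/4$, and $\|W\|_2$ smaller than a constant depending only on $\gamma$. Then a unitary transformation takes $H_0+D+W$ to*

$$H_0+D+D'+{\rm const}+R,$$

*where $D'$ is quiet and $\|D'\|_1+\|R\|\le C\|W\|_2$. The unitary is a convergent product of factors $e^{S_j}$ with $\sum_j\|S_j\|_1\le C\|W\|_2$.*

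*Proof.* Consider one step, assuming $\|D\|_\lambda\le\gamma/2$. First move the term of $W$ labeled by the whole torus into $R$. Its norm is at most $\|W\|_\lambda$ and is unchanged by later unitaries.

For a raising interaction $G$, let $\Gamma_X=H_{0,X}^{-1}G_X$, where $H_{0,X}$ contains the bonds inside $X$. Put $S=\Gamma-\Gamma^\dagger$. The boundary condition gives $[S,H_0]=-G-G^\dagger$.

For overlapping $X,Z$ with union $Y$, we have

$$P_Y[\Gamma_X,D_Z]=0,\qquad[\Gamma_X,D_Z]P_Y=-D_Z\Gamma_XP_Y .$$

Hence $W+[S,H_0+D]$ is a scalar plus a quiet interaction, provided that $G+\mathcal KG$ equals the raising part of $W$. Here

$$(\mathcal KG)_Y=\sum_{X\cup Z=Y,\ X\cap Z\ne\emptyset}D_Z\Gamma_XP_Y .$$

We solve this equation in the norm

$$\mathcal N(G)=(2N)^{-1}\sum_Xe^{\lambda|X|}\,\big\|G_X|+\rangle\big\|_{\ell^1}.$$

Suppose that a configuration in $G_X|+\rangle$ has $p$ defects. Then $H_{0,X}^{-1}$ supplies a factor of at most $1/\gamma p$. Only terms $D_Z$ containing one of these defects act on it, and their total weight is at most $p\|D\|_\lambda$. Thus

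$$\mathcal N(\mathcal KG)\le\frac{\|D\|_\lambda}\gamma\,\mathcal N(G)\le\frac12\mathcal N(G).$$

The Neumann series gives a solution with $\mathcal N(G)\le2\|W\|_\lambda$.

The matrix $G_X$ has two nonzero columns, related by $\Theta$. By translation covariance and (A-1),

$$\|G\|_{\lambda-s}+\|S\|_{\lambda-s}\le\frac Cs\|W\|_\lambda,\qquad\|[S,H_0+D]\|_{\lambda-2s}\le\frac C{s^2}\|W\|_\lambda .$$

Conjugation by $e^S$ therefore adds to $D$ a quiet interaction of norm at most $C\|W\|_\lambda/s^2$. It replaces $W$ by

$$W_{\rm new}=\sum_{k\ge1}\Big(\frac{{\rm ad}_S^kW}{k!}+\frac{{\rm ad}_S^k[S,H_0+D]}{(k+1)!}\Big).$$

If $\|W\|_\lambda\le cs^2$, then (A-1) gives $\|W_{\rm new}\|_{\lambda-3s}\le C\|W\|_\lambda^2/s^4$.

Start from $\lambda=2$ and take $s_j=2^{-j}/6$ at step $j=0,1,\dots$, so that $\lambda$ stays above 1. The successive norms of $W$ satisfy $\epsilon_{j+1}\le C16^j\epsilon_j^2$. For small $\epsilon_0$ this implies $\epsilon_j\le32^{-j}\epsilon_0$. The increments of $D$, the generators and the contributions to $R$ then all sum to $O(\epsilon_0)$, and the smallness conditions persist. ∎

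*Application:* Write $T=\sum_\omega T_\omega$ with $[H_0,T_\omega]=\omega T_\omega$. Only finitely many $\omega$ occur. Conjugate by the exponential of $\sum_{\omega\ne0}T_\omega/\omega$, and then remove in the same way the second-order terms that do not commute with $H_0$. By (A-1) the result is $H_0+T_0+K+W$, where

$$K=\sum_{\omega>0}\frac{[T_\omega,T_{-\omega}]}\omega=-\sum_{\omega\ne0}\frac{T_{-\omega}T_\omega}\omega,\qquad\|W\|_2\le C|t|^3 .$$

Products of hops with disjoint labels cancel in $K$ and are omitted.

Each term of $T_0$, and each commutator in $K$, commutes with $H_{0,X}$. It is therefore a scalar plus a quiet term, and Lemma 2 applies. By (A-2), for $N_h\ge0$,

$$\pm(D'+R)\le C|t|^3(N_h+M+1).\tag{A-3}$$

Let $U$ be the product of all these unitaries. Every step respects charge, spin and lattice symmetries. The generators have total norm $O(|t|)$, which gives $\|U^\dagger n_iU-n_i\|\le C|t|$.

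It remains to identify $T_0+K$. Let $Q_b$ project on configurations in which every bond within ten lattice steps of $b$ has exactly one empty end. Then $\sum_b(1-Q_b)\le CM$.

On the range of $Q_b$, every hop near $b$ costs at least $4-w$. The corresponding terms of $T_0$ vanish there, so $\pm T_0\le C|t|M$.

Let $K_b$ collect the products in $K$ whose first hop ends at $b$. It conserves $H_c$ and hence commutes with $Q_b$. On the range of $Q_b$ it vanishes if $b$ is occupied. If $b$ is empty, the first hop leaves $b$ and at least three of its neighbors occupied, so the second hop must empty $b$ again. These are exactly the processes in (2-1).

Thus $K_b-gH_b$ is annihilated by $Q_b$ on both sides, with $H_b=0$ when $b$ has no cell. It follows that

$$\pm\Big(K-g\sum_{\rm cells}H_b\Big)\le CgM .$$

Finally, the number of cells is $N+O(M)$, and $\sum_{\rm cells}m_b=4N_h+O(M)$. Hence

$$\sum_{\rm cells}H_b=h+Ne_0+4(e_1-e_0)N_h+O(M).$$

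Together with (A-3) and $cM\le H_c\le4M$, this gives (2-4). ∎

## Appendix B

We evaluate the Slater determinant of §3. In each cell use the four orbitals that are even or odd in $x$ and in $y$. The one-body density matrix is diagonal in them, so their occupations are independent.

The down-electron probabilities are $(\frac34\pm s_0)(\frac34\pm s_0)$, where $s_0=1/(\sqrt2\,\pi)$. The hole probability is thus $s=0.0492$ in the even-even orbital, and $0.4882$, $0.4882$, $0.7245$ in the others. The probabilities of $0,1,2,3$ holes in these other three orbitals are

$$(p_0,p_1,p_2,p_3)=(0.0722,\ 0.3275,\ 0.4277,\ 0.1726).$$

Here $\sum_\sigma\phi_{b\sigma}\phi^\dagger_{b\sigma}$ is four times the hole number of the even-even orbital. Therefore

$$\begin{aligned}-\langle h_b\rangle&=[(1-s)p_2+sp_1]J_2+[(1-s)p_3+sp_2]J_3-4s(p_0a_1+p_1a_2+p_2a_3)-sp_3I\\&\ge0.422J_2+0.185J_3-0.015a_1-0.065a_2-0.085a_3-0.009I .\end{aligned}\tag{B-1}$$

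With $\delta=4-w$ we have $\delta a_1\le2/3$, $\delta a_2\le4/5$ and $\delta a_3=1$. Also

$$\delta I=\Big(\frac{4\delta}{2+\delta}-\frac{2\delta}3\Big)+\frac{24\delta}{(2+\delta)(3+\delta)}\le1+2.5,$$

because $2\delta^2-5\delta+6$ and $\delta^2-4.6\delta+6$ are positive. The negative terms in (B-1) thus total at most $0.1785/\delta$.

Next, the inequality $\delta J_3\ge9/8$ is equivalent to $6-23w+25w^2-2w^3\ge0$. The left side is at least $6-23w(1-w)>0$ for $w\le1$, and at least $(17w-6)(w-1)\ge0$ for $1\le w\le4$.

Using also $J_2\le J_3/3$, we find

$$-\langle h_b\rangle-\tfrac7{16}J_2\ge\Big(0.185-\frac{0.0155}3-\frac89\times0.1785\Big)J_3>0.021\,J_3 .$$

Division by the hole density $7/16$ shows that the gain per hole exceeds $J_2+J_3/21$ for all $0<w<4$.
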